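\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypotheses}[theorem]{Hypotheses}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathscr F}
\newcommand{\I}{\mathscr I}
\newcommand{\Y}{\mathscr Y}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathscr L}
\newcommand{\hd}{\hat\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\allowdisplaybreaks

\begin{document}

\title{Young equations without smoothing}
\author{Claude}
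\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the equation $dy=[Ay+F(y)]dt+\sigma(y)dB$, driven by a Banach space valued fractional Brownian motion with Hurst index $H>1/2$, has a unique maximal mild solution for every generator $A$ of a strongly continuous semigroup on a Hilbert space $X$ and every initial datum in $X$. The semigroup need not be smoothing, and no relation between $A$ and $\sigma$ is required. We only ask that, on bounded sets, $F$ is Lipschitz continuous and $\sigma$ is of class $C^{1+\alpha}$ with $(1+\alpha)H>1$. The solution is the limit of its Wong--Zakai approximations, and it is global if the coefficients are Lipschitz continuous. The result extends to Banach spaces of type $p>1/H$. Counterexamples show that both thresholds are sharp and that no pathwise theory exists in this generality.

The convolution integral is constructed by sewing forecasts of the integrand instead of its values, so that the integrand needs no H\"older regularity in time.
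\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the non-linear evolution problem
\begin{equation}\label{pb}
dy(t)=[Ay(t)+F(y(t))]dt+\sigma(y(t))dB(t),\qquad t\in[0,1],\qquad y(0)=\psi,
\end{equation}
in a Banach space $X$. The operator $A$ generates a strongly continuous semigroup $(S(t))_{t\ge0}$, and $B$ is a possibly infinite dimensional fractional Brownian motion with Hurst index $H>1/2$. Any bounded time interval reduces to $[0,1]$ by scaling. We look for mild solutions, that is, for processes such that
\begin{equation}\label{mild}
y(t)=S(t)\psi+\int_0^tS(t-r)F(y(r))dr+\int_0^tS(t-r)\sigma(y(r))dB(r).
\end{equation}
If $X$ is a Hilbert space and $B$ is a Wiener process, then the basic theorem of the It\^o theory solves \eqref{mild}, with Lipschitz continuous coefficients, for every semigroup and every $\psi\in X$ (see \cite[Chapter 7]{DPZ}). As far as we know, no such theorem has been available for $H>1/2$, although the noise is then more regular. The reason is that $B$ is not a semimartingale, so that the last integral in \eqref{mild} is usually understood in the sense of Young \cite{You}. This requires an integrand which is H\"older continuous of some order larger than $1-H$, whereas the orbits of a semigroup are merely continuous.

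\medskip
For analytic semigroups this obstacle was overcome by Maslowski and Nualart \cite{MN} and by Gubinelli, Lejay and Tindel \cite{GLT}. A large theory has grown from these papers, see e.g.\ \cite{ALT1,CGGS,DGT,GHN,GT,LS}. In the approach based on the sewing map, the convolution integral is the limit of sums of terms such as
\begin{equation}\label{oldgerm}
S(t-u)\sigma(y(u))(B(v)-B(u)).
\end{equation}
To control them one uses that $\|S(h)-I\|_{\LL(X_\theta,X)}\le Ch^\theta$, where $X_\theta$ is an intermediate space between $X$ and $D(A)$. The spatial regularity spent in this way is recovered from the smoothing estimate $\|S(t)\|_{\LL(X,X_\theta)}\le Ct^{-\theta}$. Thus, the method asks for a regular initial datum, for a coefficient $\sigma$ which acts on the spaces $X_\theta$, and for a smoothing semigroup.

Addona, Lorenzi and Tessitore \cite{ALT2} addressed the first of these requirements. By means of a sewing map for singular increments they reach every $\psi\in X$, provided that the H\"older exponent of the path exceeds $2/3$ (or $3/4$, in their examples with superposition operators). For analytic semigroups on Hilbert spaces and coefficients which are smooth on $X$, data in $X$ are also treated in \cite{CGGS}. The third requirement is the most restrictive one, since it excludes all the groups with unbounded generator, hence Schr\"odinger equations, hyperbolic systems and transport equations. The results that we know beyond it need some other structure. The noise is additive in \cite{BNS}, and linear, with commutation assumptions, in \cite{DMP}. In \cite{Tap,Tei} the semigroup is general, but the coefficients have to be regular with respect to $A$. The recent papers \cite{CGLLO,CLO} develop a pathwise theory for specific dispersive equations, in which the noise term is encoded in random linear operators estimated by Fourier analysis.

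\medskip
Our purpose is to remove the three requirements together. The main result, Theorem \ref{thm:main}, contains the following statement.

\smallskip
{\it Let $X$ be a separable Hilbert space and $H>1/2$ or, more generally, let $X$ be a separable Banach space of type $p$ and $H>1/p$. Assume that $F$ and $\sigma$ are Lipschitz continuous and that $\sigma'$ is $\alpha$-H\"older continuous on bounded sets, with $(1+\alpha)H>1$. Then, for every strongly continuous semigroup and every $\psi\in X$, problem \eqref{pb} has a unique global mild solution.}
\smallskip

For coefficients which are Lipschitz continuous only on bounded sets we obtain a unique maximal solution. This covers semilinear dispersive and hyperbolic equations with non-linear multiplicative noise in Sobolev spaces (Example \ref{ex:sob}). In the global case the Wong--Zakai approximations converge with every order smaller than $H-1/p$, uniformly with respect to the semigroup, and the solution depends continuously on $\psi$ and $A$ (Proposition \ref{prop:rate}). Superposition operators in $L^2$ are not Fr\'echet differentiable, but the method applies to them as well. It gives global solutions, for all data in $L^2$, when the semigroup is also bounded in $L^\infty$, and for the Schr\"odinger group in dimension $d\le3$ when $H>1/2+d/8$ (Theorem \ref{thm:nem}).

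The assumptions of the main theorem are sharp. If $H<1/p$, then the approximations may diverge. If $(1+\alpha)H<1$, then there may be two adapted solutions. Moreover, randomness is indispensable: there is a single linear equation, covered by the theorem, which is ill-posed for every deterministic path of unbounded variation. We do not settle the cases of equality in the two thresholds, and we do not claim that the value $1/2+d/8$ is optimal.

\medskip
Let us describe the idea of the proof. Although $y$ need not be H\"older continuous, it can be forecast: $S(r-u)y(u)$ is known at time $u$, and differs from $y(r)$ by roughly $(r-u)^H$. Unlike spatial regularity, this property is preserved by every Lipschitz continuous map. We therefore replace \eqref{oldgerm} by
\begin{equation}\label{newgerm}
\int_u^vS(t-r)\sigma(S(r-u)y(u))dB(r).
\end{equation}
The integrand in \eqref{newgerm} may oscillate arbitrarily fast. Since it is known in advance, it cannot resonate with the small scales of the noise, and \eqref{newgerm} is of order $(v-u)^\eta$ for every $\eta<H$ (Proposition \ref{prop:noise}). The operator $S(h)-I$ never appears.

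Several ingredients have precedents. Hairer and Li \cite{HL} estimated integrals of the form $\int_u^vf(r,y(u))dB(r)$, with $f$ oscillating in time, and summed them by L\^e's stochastic sewing lemma \cite{Le}, in order to prove averaging principles. Li and Sieber \cite{LS} extended this to analytic semigroups. Dokuchaev \cite{Dok} observed that, in the definition of the integral, a bound on the forecast error can replace H\"older continuity; see also \cite{COR}. We define the integral by regularization, following Russo and Vallois \cite{RV}. What allows us to solve the non-linear equation is an estimate of \eqref{newgerm} which loses no moments, is stable under stopping, and holds with a small constant for the difference of two regularizations of $B$.

\smallskip
The plan is the following. Section \ref{sect-2} contains the standing assumptions, the estimates on the noise and the construction of the convolution integral. In Section \ref{sect-3} we solve \eqref{pb}, first for differentiable coefficients and then for superposition operators. The counterexamples are in Section \ref{sect-4}.

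\medskip
\paragraph{\bf Notation.} The norm of $\LL(U,X)$ is written $\|\cdot\|$. If $V$ is a random vector or a random operator, then $\|V\|_m$ is the norm in $L^m(\Omega)$ of the norm of $V$. We always take $m\in[2,\infty)$. Stopping times have values in $[0,1]$, and $\inf\emptyset=1$. The letter $C$ denotes deterministic constants, which may change from line to line.

\section{The convolution integral for general semigroups}\label{sect-2}

\subsection{Standing assumptions, increments and spaces of processes}

\begin{hypotheses}\label{hyp-main}
\begin{enumerate}[\rm(i)]
\item $X\neq\{0\}$ and $U$ are separable real Banach spaces, and $X$ has type $p\in(1,2]$. This means that $\|\sum_jG_j\|_p^p\le C\sum_j\|G_j\|_p^p$ for all finite families of independent centred $X$-valued random variables.
\item $A$ generates a strongly continuous semigroup $(S(t))_{t\ge0}$ on $X$. We set $M=\sup_{t\in[0,1]}\|S(t)\|_{\LL(X)}$.
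\item $H\in(1/p,1)$ and
\begin{equation}\label{MVN}
B(t)=\int_\R\big[(t-v)_+^{H-1/2}-(-v)_+^{H-1/2}\big]dW(v),\qquad t\in\R,
\end{equation}
where $W$ is a two-sided $U$-valued Wiener process. The filtration $(\F_t)_{t\ge0}$ satisfies the usual conditions, $W(v)$ is $\F_t$-measurable for $v\le t$, and $(W(t+r)-W(t))_{r\ge0}$ is independent of $\F_t$.
\end{enumerate}
\end{hypotheses}

These hypotheses are in force in Sections \ref{sect-2} and \ref{sect-3}. Hilbert spaces have type $p$ for every $p\in(1,2]$, and $L^q$ has type $\min\{q,2\}$ for $q\in(1,\infty)$. We will use that all the moments of a centred Gaussian vector in a Banach space are equivalent, with constants which depend only on the exponents. For these facts see \cite[Chapters 3 and 9]{LT}. Formula \eqref{MVN} is the representation of Mandelbrot and Van Ness \cite{MVN}. If $U$ is a Hilbert space, it yields every fractional Brownian motion with trace class covariance.

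As in \cite{ALT2,GT}, we set $\hd y(s,t)=y(t)-S(t-s)y(s)$, so that
\begin{equation}\label{chen}
\hd y(s,t)=S(t-u)\hd y(s,u)+\hd y(u,t),\qquad s\le u\le t.
\end{equation}

\begin{definition}
Let $\beta,\zeta\in(0,1)$.
\begin{enumerate}[\rm(i)]
\item $Y^\beta(0,t)$ is the Banach space of the functions $y\in C([0,t];X)$ such that
\[
\|y\|_{Y^\beta(0,t)}:=\|y(0)\|_X+\sup_{0\le u<v\le t}\frac{\|\hd y(u,v)\|_X}{(v-u)^\beta}<\infty.
\]
\item $\Y^\beta$ is the set of the adapted processes $y$ with paths in $Y^\beta(0,1)$ and with deterministic $y(0)$.
\item For a continuous $X$-valued process $y$ we set
\[
[y]_{\zeta,m;s,t}=\sup_{s\le u<v\le t}\frac{\|\hd y(u,v)\|_m}{(v-u)^\zeta},\qquad \tn{y}_{\zeta,m}=\|y(0)\|_m+[y]_{\zeta,m;0,1}.
\]
\item If $\tau$ is a stopping time and $y$ is defined on $[0,\tau]$, then we set $y^\tau(t)=S(t-t\wedge\tau)y(t\wedge\tau)$ for $t\in[0,1]$.
\end{enumerate}
\end{definition}

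Note that $\|y(r)\|_X\le M\|y\|_{Y^\beta(0,t)}$ for $r\le t\le 1$. The process $y^\tau$ coincides with $y$ on $[0,\tau]$, and $\hd y^\tau(s,t)=S(t-t\wedge\tau)\hd y(s\wedge\tau,t\wedge\tau)$. The next lemma adapts the lemmas of Kolmogorov and Gronwall to the increment $\hd$.

\begin{lemma}\label{lem:KG}
Let $y$ be a continuous process with $\tn{y}_{\zeta,m}<\infty$.
\begin{enumerate}[\rm(i)]
\item If $0<\beta<\zeta-1/m$, then $\E\|y\|_{Y^\beta(0,1)}\le C\tn{y}_{\zeta,m}$.
\item Let $\eta>0$ and $K,L\ge0$. If
\[
\|\hd y(s,t)\|_m\le(t-s)^\zeta\Big(K+L\sup_{r\in[s,t]}\|y(r)\|_m+L(t-s)^\eta[y]_{\zeta,m;s,t}\Big)
\]
for all $0\le s<t\le1$, then $\tn{y}_{\zeta,m}\le C(K+\|y(0)\|_m)$.
\end{enumerate}
The constants depend only on the exponents, on $M$ and, in {\rm(ii)}, on $L$.
\end{lemma}

\begin{proof}
(i) Let $K_n=\max_{0\le j<2^n}\|\hd y(j2^{-n},(j+1)2^{-n})\|_X$. Then $\|K_n\|_m\le2^{n/m-n\zeta}\tn{y}_{\zeta,m}$. An interval $[s,t]$ with dyadic endpoints can be split into finitely many dyadic intervals, at most two of each length. By \eqref{chen},
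\[
\|\hd y(s,t)\|_X\le2M\sum_{2^{-n}\le t-s}K_n\le2M(t-s)^\beta\sum_{n\ge0}2^{n\beta}K_n.
\]
This extends to all $s<t$ by continuity, and the assertion follows by taking expectations.

(ii) Fix $h\in(0,1]$ with $L(h^\zeta+h^\eta)\le1/2$, and let $t-s\le h$. We apply the assumption to the subintervals of $[s,t]$ and use that
\[
\sup_{r\in[s,t]}\|y(r)\|_m\le M\|y(s)\|_m+h^\zeta[y]_{\zeta,m;s,t}.
\]
This gives $[y]_{\zeta,m;s,t}\le2K+2LM\|y(s)\|_m$, hence also $\|y(t)\|_m\le C(K+\|y(s)\|_m)$. We iterate at most $1+1/h$ times and conclude by \eqref{chen}.
\end{proof}

\subsection{Integrands which are known in advance}

We regularize the derivative of $B$ by the continuous adapted processes
\begin{equation}\label{xi}
\xi_\e(r)=\frac{B(r)-B(r-\e)}{\e},\qquad r\in[0,1],\quad\e\in(0,1].
\end{equation}
Their size will be measured as follows.

\begin{definition}\label{def:K}
Let $0\le s<t\le1$. A bounded map $\phi:[s,t]\times\Omega\to\LL(U,X)$ is \emph{known at time $s$} if $\phi e$ is $\mathscr B([s,t])\otimes\F_s$-measurable for every $e\in U$. We set
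\[
\|\phi\|_{m;s,t}=\bigg\|\bigg(\frac1{t-s}\int_s^t\|\phi(r)\|^pdr\bigg)^{1/p}\bigg\|_m.
\]
If $\xi:[0,1]\times\Omega\to U$ is bounded and measurable and $\eta\in(0,1)$, then $\K_{\eta,m}(\xi)$ is the least constant $K$ such that
\[
\bigg\|\sup_{t'\in[s,t]}\Big\|\int_s^{t'}\phi(r)\xi(r)dr\Big\|_X\bigg\|_m\le K(t-s)^\eta\|\phi\|_{m;s,t}
\]
for all $s<t$ and all $\phi$ known at time $s$.
\end{definition}

The functional $\K_{\eta,m}$ is a seminorm and satisfies Minkowski's integral inequality. Because of the supremum over $t'$, for every stopping time $\tau$ we have
\begin{equation}\label{stop}
\K_{\eta,m}(\one_{[0,\tau)}\xi)\le\K_{\eta,m}(\xi).
\end{equation}
Since $m\ge p$, we also have $\|\phi\|_{m;s,t}\le\sup_r\|\phi(r)\|_m$.

The memory of $B$ will be controlled by stopping. Fix $\nu\in(0,1-H)$ and, for $R>0$, set
\[
\Xi(t)=\sup_{-\infty<u<v\le t}\frac{\|W(v)-W(u)\|_U}{(v-u)^{1/2-\nu}(1+|u|)^{2\nu}},\qquad\theta_R=\inf\{t\in[0,1]:\Xi(t)>R\}.
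\]
By scaling, the $(1/2-\nu)$-H\"older seminorm of $W$ on $[-2^n,2^n]$ has expectation $C2^{n\nu}$. Summing over $n$ with the weights $2^{-2n\nu}$, we get $\E\,\Xi(1)<\infty$. Hence, the stopping times $\theta_R$ increase with $R$ and, almost surely, are equal to $1$ for $R$ large.

For $0\le b<c$ we introduce the elementary noise
\[
D_{b,c}(r)=\one_{[0,\theta_R)}(r)\big(W(r-b)-W(r-c)\big),\qquad r\in[0,1],
\]
which satisfies
\begin{equation}\label{Dsup}
\|D_{b,c}(r)\|_U\le R(c-b)^{1/2-\nu}(2+c)^{2\nu}.
\end{equation}
When $c$ is small, independence improves this bound.

\begin{lemma}\label{lem:block}
For every $\eta\in[1/p,1)$ there exists $C$, independent of $b$ and $c$, such that
\[
\K_{\eta,m}(D_{b,c})\le C(c-b)^{1/2-\nu}(c\wedge1)^{1-\eta}(1+c)^{2\nu}.
\]
\end{lemma}

\begin{proof}
Let $\phi$ be known at time $s$ and set $h=t-s$. Split $[s,t]$ into consecutive intervals $J_0,J_1,\ldots$ of length $c$, the last of which may be shorter, and set $g_j=\int_{J_j}\|\phi(r)\|dr$ and $g=(\sum_jg_j^p)^{1/p}$. By H\"older's inequality, and since $\eta\ge1/p$,
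\begin{equation}\label{gp}
\|g\|_m\le(c\wedge h)^{1-1/p}h^{1/p}\|\phi\|_{m;s,t}\le(c\wedge1)^{1-\eta}h^\eta\|\phi\|_{m;s,t}.
\end{equation}
The contribution of $J_0$ is estimated by \eqref{Dsup} and \eqref{gp}. If there are other intervals, then $c<1$. Set $V(r)=W(r-b)-W(r-c)$ and
\[
\Sigma=\sup_{t'\in[s+c,t]}\Big\|\int_{s+c}^{t'}\phi(r)V(r)dr\Big\|_X.
\]
The factor $\one_{[0,\theta_R)}$ can only reduce this supremum. So it suffices to prove that $\|\Sigma\|_m\le C(c-b)^{1/2}\|g\|_m$. The restriction of $V$ to $[s+c,t]$ is independent of $\F_s$. By conditioning, we may therefore assume that $\phi$ is deterministic.

For $j\ge1$ let $G_j=\int_{J_j}\phi(r)V(r)dr$ and $G_j^*=\int_{J_j}\|\phi(r)\|\|V(r)\|_Udr$. Then $\|G_j\|_m\le\|G^*_j\|_m\le C(c-b)^{1/2}g_j$ and
\[
\Sigma\le\max_k\Big\|\sum_{j\le k,\ j\text{ even}}G_j\Big\|_X+\max_k\Big\|\sum_{j\le k,\ j\text{ odd}}G_j\Big\|_X+\max_jG_j^*.
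\]
The norm in $L^m(\Omega)$ of the last term is at most $(\sum_j\|G_j^*\|_m^m)^{1/m}\le C(c-b)^{1/2}g$. The variable $G_j$ is centred Gaussian and depends only on the increments of $W$ in $[s+(j-1)c,s+(j+1)c]$. Hence, the $G_j$ with $j$ even are independent. Doob's inequality, the equivalence of Gaussian moments and the type of $X$ give
\[
\bigg\|\max_k\Big\|\sum_{j\le k,\ j\text{ even}}G_j\Big\|_X\bigg\|_m\le C\Big\|\sum_{j\text{ even}}G_j\Big\|_p\le C\Big(\sum_j\|G_j\|_p^p\Big)^{1/p}\le C(c-b)^{1/2}g.
\]
The odd indices are treated in the same way.
\end{proof}

\begin{proposition}\label{prop:noise}
Let $\eta\in[1/p,H-\nu)$. Each process $\one_{[0,\theta_R)}\xi_\e$ is bounded, and there exists $C$ such that
\[
\K_{\eta,m}(\one_{[0,\theta_R)}\xi_\e)\le C,\qquad\K_{\eta,m}\big(\one_{[0,\theta_R)}(\xi_\e-\xi_{\e'})\big)\le C\e^{H-\nu-\eta}
\]
for all $0<\e'\le\e\le1$.
\end{proposition}

\begin{proof}
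We write $\xi_\e$ as a superposition of elementary noises. Let $c_H=(H-1/2)(3/2-H)$. Then $u^{H-1/2}=c_H\int_0^\infty a^{H-5/2}(a\wedge u)da$ for $u\ge0$, and
\[
\int_s^t(W(r)-W(r-a))dr=\int_\R\big[a\wedge(t-v)_+-a\wedge(s-v)_+\big]dW(v).
\]
For fixed $s<t$, the kernel on the right has norm at most $C\min\{a,a^{1/2}\}$ in $L^2(\R)$. So we can integrate with respect to $a^{H-5/2}da$, and \eqref{MVN} becomes
\[
B(t)-B(s)=c_H\int_0^\infty a^{H-5/2}\int_s^t(W(r)-W(r-a))dr\,da.
\]
It follows that
\[
\one_{[0,\theta_R)}\xi_\e=\frac{c_H}{\e}\int_0^\infty a^{H-5/2}\int_0^\e D_{b,b+a}\,db\,da.
\]
For $a<\e$ we use the identity $\int_0^\e D_{b,b+a}db=\int_0^aD_{b,b+\e}db$, and for $a\ge\e$ the identity $D_{b,b+a}=D_{0,a}+D_{a,a+b}-D_{0,b}$. We obtain $\one_{[0,\theta_R)}\xi_\e=c_H(\xi^1_\e+\xi^2_\e+\xi^3_\e)$, where
\begin{gather*}
\xi^1_\e=\int_\e^\infty a^{H-5/2}D_{0,a}\,da,\qquad
\xi^2_\e=\frac1\e\int_0^\e a^{H-5/2}\int_0^aD_{b,b+\e}\,db\,da,\\
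\xi^3_\e=\frac1\e\int_\e^\infty a^{H-5/2}\int_0^\e(D_{a,a+b}-D_{0,b})\,db\,da.
\end{gather*}
Since $H>1/2$ and $H+\nu<1$, estimate \eqref{Dsup} shows that these integrals converge absolutely and define bounded processes. In particular, $\K_{\eta,m}(\xi^1_1)<\infty$. By Lemma \ref{lem:block},
\begin{align*}
\K_{\eta,m}(\xi^1_{\e'}-\xi^1_\e)&\le C\int_0^\e a^{H-1-\nu-\eta}da,\\
\K_{\eta,m}(\xi^2_\e)&\le C\e^{1/2-\nu-\eta}\int_0^\e a^{H-3/2}da,\\
\K_{\eta,m}(\xi^3_\e)&\le C\e^{1/2-\nu}\Big(\int_\e^1a^{H-3/2-\eta}da+\int_1^\infty a^{H-5/2+2\nu}da\Big).
\end{align*}
Each right-hand side is at most $C\e^{H-\nu-\eta}$. For the last one we use that $H-\eta<1/2$ and $H+2\nu<3/2$. Both estimates follow.
\end{proof}

\subsection{The sewing of forecasts and the convolution integral}

In the next statement, $\Phi(u,r)$ is the forecast of the integrand $\Phi(r,r)$ made at time $u$.

\begin{proposition}\label{prop:sew}
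Let $\xi$ be a bounded measurable $U$-valued process, $\eta\in(0,1)$ and $0\le s<t\le1$. Let $\Phi(u,r)$, $s\le u\le r\le t$, be uniformly bounded random operators in $\LL(U,X)$ such that, for every $e\in U$, $\Phi(u,r)e$ is $\F_u$-measurable and continuous in $(u,r)$. Assume that there exist $\rho_1,\rho_2>1-\eta$ and $\Lambda_1,\Lambda_2\ge0$ such that
\[
\|\Phi(v,\cdot)-\Phi(u,\cdot)\|_{m;v,v+h}\le\Lambda_1h^{\rho_1}+\Lambda_2h^{\rho_2}
\]
whenever $s\le u<v=u+h$ and $v+h\le t$. Then
\[
\Big\|\int_s^t\Phi(r,r)\xi(r)dr\Big\|_m\le C\K_{\eta,m}(\xi)(t-s)^\eta\Big(\|\Phi(s,\cdot)\|_{m;s,t}+\sum_{i=1}^2\Lambda_i(t-s)^{\rho_i}\Big),
\]
where $C$ depends only on $\eta$, $\rho_1$ and $\rho_2$.
\end{proposition}

\begin{proof}
Let $h_n=2^{-n}(t-s)$, $t^n_j=s+jh_n$ and
\[
I_n=\sum_{j=0}^{2^n-1}\int_{t^n_j}^{t^n_{j+1}}\Phi(t^n_j,r)\xi(r)dr.
\]
By dominated convergence, $I_n$ tends to $\int_s^t\Phi(r,r)\xi(r)dr$ in $L^m(\Omega;X)$. The term $I_0$ is estimated by Definition \ref{def:K}. The difference $I_{n+1}-I_n$ is the sum over $j$ of the $2^n$ terms
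\[
\int_v^{v+h}[\Phi(v,r)-\Phi(u,r)]\xi(r)dr,\qquad u=t^n_j,\quad h=h_{n+1},\quad v=u+h,
\]
in which the operator in brackets is known at time $v$. Hence,
\[
\|I_{n+1}-I_n\|_m\le\K_{\eta,m}(\xi)2^n\big(\Lambda_1h_{n+1}^{\eta+\rho_1}+\Lambda_2h_{n+1}^{\eta+\rho_2}\big),
\]
and we can sum over $n$ because $\eta+\rho_i>1$.
\end{proof}

Let $\sigma:X\to\LL(U,X)$ be Lipschitz continuous on bounded sets. For $y\in\Y^\beta$, $\e\in(0,1]$ and $R>\|y(0)\|_X$ we set
\begin{gather}
\I_\e(y)(t)=\int_0^tS(t-r)\sigma(y(r))\xi_\e(r)dr,\notag\\
\tau_R(y)=\theta_R\wedge\inf\{t\in[0,1]:\|y\|_{Y^\beta(0,t)}>R\}.\label{tauR}
\end{gather}
The process $t\mapsto\|y\|_{Y^\beta(0,t)}$ is adapted, nondecreasing and left-continuous. So $\tau_R(y)$ is a stopping time and $\|y\|_{Y^\beta(0,\tau_R(y))}\le R$. Almost surely, $\tau_R(y)=1$ for $R$ large.

\begin{theorem}\label{thm:int}
Let $y\in\Y^\beta$ with $\beta>1-H$. There exists a process $\I_0(y)$ such that, for every $\beta'\in(0,H)$, $\I_0(y)\in\Y^{\beta'}$ and $\|\I_\e(y)-\I_0(y)\|_{Y^{\beta'}(0,1)}$ vanishes in probability as $\e\to0$. Moreover, if $\zeta\in[1/p,H-\nu)$, $\zeta+\beta>1$ and $\tau\le\tau_R(y)$ is a stopping time, then
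\begin{equation}\label{intest}
\tn{(\I_\e(y)-\I_{\e'}(y))^\tau}_{\zeta,m}\le C\e^{H-\nu-\zeta},\qquad0\le\e'\le\e\le1.
\end{equation}
The constant is independent of $y$, $\tau$, $\e$ and $\e'$, and depends on the semigroup only through $M$.
\end{theorem}

\begin{proof}
First let $\e'>0$. The increment $\hd$ on $[s,t]$ of the process in \eqref{intest} equals $\int_s^t\Phi(r,r)\xi(r)dr$, where $\xi=\one_{[0,\tau)}(\xi_\e-\xi_{\e'})$ and
\begin{equation}\label{Phi}
\Phi(u,r)=S(t-r)\sigma\big(S(r-u)y^\tau(u)\big).
\end{equation}
The argument of $\sigma$ has norm at most $M^2R$, so that $\|\Phi(u,r)\|\le C$. Since
\begin{equation}\label{forecast}
S(r-v)y^\tau(v)-S(r-u)y^\tau(u)=S(r-v)\hd y^\tau(u,v),\qquad u\le v\le r,
\end{equation}
we also have $\|\Phi(v,r)-\Phi(u,r)\|\le C(v-u)^\beta$. Thus, \eqref{intest} follows from \eqref{stop} and from Propositions \ref{prop:noise} and \ref{prop:sew}, with $\zeta$ in place of $\eta$.

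Given $\beta'<H$, choose $\zeta<H$ larger than $1/p$, $\beta'$ and $1-\beta$, then $\nu<\min\{H-\zeta,1-H\}$, and finally $m$ with $\beta'<\zeta-1/m$. Recall that $\PP(\tau_R(y)<1)\to0$ as $R\to\infty$. Hence, by \eqref{intest} and Lemma \ref{lem:KG}(i), the family $\I_\e(y)$ is Cauchy in probability for the norm of $Y^{\beta'}(0,1)$. Its limit is adapted and does not depend on these choices. Fatou's lemma gives \eqref{intest} for $\e'=0$.
\end{proof}

\begin{definition}
For $y\in\Y^\beta$ with $\beta>1-H$, we define the convolution integral by
\[
\int_0^tS(t-r)\sigma(y(r))dB(r):=\I_0(y)(t).
\]
\end{definition}

\begin{remark}\label{rmk:young}
(i) The integral is local: if $y=\tilde y$ on $[0,\tau]$, then $\I_0(y)=\I_0(\tilde y)$ on $[0,\tau]$, since the same holds for $\I_\e$.

(ii) Almost surely, $\int_0^\cdot\xi_\e(r)dr$ tends to $B$ in $C^\eta([0,1];U)$ for every $\eta<H$. The Young integral and the convolution integrals of \cite{ALT2,GT} are continuous with respect to the path in $C^\eta$, and reduce to ordinary integrals for paths of class $C^1$. Therefore, they coincide with $\I_0(y)$ whenever both are defined.
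\end{remark}

\section{Mild solutions}\label{sect-3}

Throughout this section $\psi\in X$, and the maps $F:X\to X$ and $\sigma:X\to\LL(U,X)$ are Lipschitz continuous on bounded sets. For $\e\in[0,1]$ we set
\[
\Gamma_\e(y)(t)=S(t)\psi+\int_0^tS(t-r)F(y(r))dr+\I_\e(y)(t).
\]

\begin{definition}\label{def:sol}
A \emph{local mild solution} to \eqref{pb} is a pair $(y,\tau)$, where $\tau$ is a stopping time and $y\in\Y^\beta$ for some $\beta>1-H$, such that almost surely $y=\Gamma_0(y)$ on $[0,\tau]$. If $\tau=1$, then $y$ is a \emph{global mild solution}.
\end{definition}

The condition on $\beta$ is the usual one of the Young theory. It involves only $\hd y$, so it places no restriction on $\psi$. By Theorem \ref{thm:int} and Remark \ref{rmk:young}(i), if $(y,\tau)$ is a local mild solution, then so is $(y^\tau,\tau)$, and $y^\tau\in\Y^\beta$ for every $\beta<H$.

For $\e>0$ the equation $y_\e=\Gamma_\e(y_\e)$ is, path by path, a classical semilinear problem. By Picard iteration it has a unique maximal solution, the \emph{Wong--Zakai approximation}. This solution is adapted, and it exists until its norm blows up. It is global if $F$ and $\sigma$ are Lipschitz continuous. We set $\|y_\e\|_{Y^\beta(0,t)}=\infty$ if $y_\e$ is not defined at $t$. On compact subsets of the interval of existence, $\hd y_\e(u,v)=O(v-u)$, so that $(v-u)^{-\beta}\hd y_\e(u,v)$ extends continuously by zero to the diagonal. It follows that $t\mapsto\|y_\e\|_{Y^\beta(0,t)}$ is continuous from $[0,1]$ to $[0,\infty]$. We define $\tau_R(y_\e)$ by \eqref{tauR}.

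\subsection{The case when $\sigma$ is differentiable in $X$}\label{subsect-3.1}

\begin{hypotheses}\label{hyp:sigma}
The map $\sigma$ is G\^ateaux differentiable, and $\sigma':X\to\LL(X,\LL(U,X))$ is $\alpha$-H\"older continuous on bounded sets, for some $\alpha\in(0,1]$ such that $(1+\alpha)H>1$.
\end{hypotheses}

We fix $\beta$ and $\eta$, with $1/p<\beta<\eta<H$, so close to $H$ that $\eta+\alpha\beta>1$. Then we fix $\nu>0$, smaller than $H-\eta$ and $1-H$, and $m>2$ such that $\beta<\eta-1/m$. We always assume that $R>\|\psi\|_X$. The constants below may depend on $R$, but not on $\e$, $\e'$ or the stopping times. They depend on the semigroup and on $\psi$ only through upper bounds for $M$ and $\|\psi\|_X$.

We begin with an a priori estimate, which does not use Hypotheses \ref{hyp:sigma}.

\begin{lemma}\label{lem:apriori}
Let $\e\in(0,1]$, $R'>\|\psi\|_X$ and $\tau=\theta_R\wedge\inf\{t:\|y_\e(t)\|_X>R'\}$. Then $\E\|y_\e\|_{Y^\beta(0,\tau)}\le C$, where $C$ may also depend on $R'$. If $F$ and $\sigma$ are Lipschitz continuous on $X$, then
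\begin{equation}\label{globalbound}
\E\|y_\e\|_{Y^\beta(0,\theta_R)}\le C.
\end{equation}
\end{lemma}

\begin{proof}
The process $w=y_\e^\tau$ satisfies
\begin{equation}\label{eqw}
\hd w(s,t)=\int_s^t\one_{[0,\tau)}(r)S(t-r)\big[F(w(r))+\sigma(w(r))\xi_\e(r)\big]dr.
\end{equation}
The integrand is bounded, so $\tn{w}_{\eta,m}<\infty$. Let $L$ be a Lipschitz constant of $F$ and $\sigma$ on the ball of radius $MR'$, which contains $S(r-u)w(u)$ for all $u\le r$. Define $\Phi$ by \eqref{Phi}, with $w$ in place of $y^\tau$. By \eqref{forecast},
\[
\|\Phi(s,r)\|\le M\|\sigma(0)\|+M^2L\|w(s)\|_X,\qquad\|\Phi(v,r)-\Phi(u,r)\|\le M^2L\|\hd w(u,v)\|_X.
\]
Since $2\eta>1$, Propositions \ref{prop:noise} and \ref{prop:sew} yield
\[
\|\hd w(s,t)\|_m\le C(t-s)^\eta\Big(1+\sup_{r\in[s,t]}\|w(r)\|_m+(t-s)^\eta[w]_{\eta,m;s,t}\Big),
\]
and Lemma \ref{lem:KG} gives the first assertion. The constant depends on $R'$ only through $L$. In the Lipschitz continuous case we can thus let $R'\to\infty$.
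\end{proof}

The next estimate provides both existence and uniqueness.

\begin{lemma}\label{lem:stab}
Let Hypotheses $\ref{hyp:sigma}$ hold. Let $0\le\e'<\e\le1$ and $y\in\Y^\beta$, and let $\tau\le\tau_R(y)\wedge\tau_R(y_\e)$ be a stopping time such that $y=\Gamma_{\e'}(y)$ on $[0,\tau]$. Then, for every $\zeta\in[1/p,\eta]$,
\[
\tn{(y-y_\e)^\tau}_{\zeta,m}\le C\e^{H-\nu-\zeta}.
\]
\end{lemma}

\begin{proof}
Set $w=y_\e^\tau$, $z=y^\tau-w$, $g=(\I_{\e'}(y)-\I_\e(y))^\tau$ and
\[
\Psi(u,r)=\sigma\big(S(r-u)y^\tau(u)\big)-\sigma\big(S(r-u)w(u)\big).
\]
Then $z(0)=0$ and
\begin{equation}\label{eqz}
\hd z(s,t)=\hd g(s,t)+\int_s^t\one_{[0,\tau)}(r)S(t-r)\big[F(y^\tau(r))-F(w(r))+\Psi(r,r)\xi_\e(r)\big]dr.
\end{equation}
By \eqref{intest}, $\tn{g}_{\zeta,m}\le C\e^{H-\nu-\zeta}$. The integrand in \eqref{eqz} is bounded, so $\tn{z}_{\zeta,m}<\infty$. We claim that, for some $\rho>1-\eta$ and for $v=u+h$,
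\begin{equation}\label{key}
\|\Psi(v,\cdot)-\Psi(u,\cdot)\|_{m;v,v+h}\le C\big(\|\hd z(u,v)\|_m+h^\rho\|z(u)\|_m\big).
\end{equation}
Indeed, given $a,a',b,b'\in X$ and $k=a'-b'$, we have
\begin{align*}
\sigma(a)-\sigma(a')-\sigma(b)+\sigma(b')={}&\sigma(a)-\sigma(b+k)\\
&+\int_0^1[\sigma'(b_\lambda+k)-\sigma'(b_\lambda)](b-b')d\lambda,
\end{align*}
where $b_\lambda=b'+\lambda(b-b')$. Hence, on bounded sets,
\begin{equation}\label{four}
\|\sigma(a)-\sigma(a')-\sigma(b)+\sigma(b')\|\le C\big(\|a-a'-b+b'\|_X+\|b-b'\|_X\|a'-b'\|_X^\alpha\big).
\end{equation}
We take as $a,a'$ the arguments of $\sigma$ in $\Psi(v,r)$, and as $b,b'$ those in $\Psi(u,r)$. By \eqref{forecast},
\begin{equation}\label{abab}
\begin{gathered}
a-a'-b+b'=S(r-v)\hd z(u,v),\\
b-b'=S(r-u)z(u),\qquad a'-b'=S(r-v)\hd w(u,v).
\end{gathered}
\end{equation}
Since $\|\hd w(u,v)\|_X\le MRh^\beta$, we get \eqref{key} with $\rho=\alpha\beta$.

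Now we apply Proposition \ref{prop:sew} with $\Phi(u,r)=S(t-r)\Psi(u,r)$, $\xi=\one_{[0,\tau)}\xi_\e$, $\rho_1=\zeta$ and $\rho_2=\rho$. This is allowed because $\zeta\ge1/2>1-\eta$. As $\|\Psi(s,r)\|\le C\|z(s)\|_X$ and $\zeta\le\eta$, from \eqref{eqz} and Proposition \ref{prop:noise} we obtain
\[
\|\hd z(s,t)\|_m\le C(t-s)^\zeta\Big(\e^{H-\nu-\zeta}+\sup_{r\in[s,t]}\|z(r)\|_m+(t-s)^\eta[z]_{\zeta,m;s,t}\Big).
\]
Lemma \ref{lem:KG}(ii) completes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
Let Hypotheses $\ref{hyp-main}$ and $\ref{hyp:sigma}$ hold, and let $F$ and $\sigma$ be Lipschitz continuous on bounded sets. For every $\psi\in X$ there exist a nondecreasing family of stopping times $\tau_R$ and a process $y$, defined on $J=\bigcup_R[0,\tau_R]$, such that every $(y^{\tau_R},\tau_R)$ is a local mild solution to \eqref{pb} and the following properties hold almost surely.
\begin{enumerate}[\rm(i)]
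\item Either $J=[0,1]$, or $J=[0,T^*)$ for some $T^*\in(0,1]$ and $y$ is unbounded on $J$.
\item The approximations $y_{2^{-n}}$ converge to $y$ uniformly on the compact subsets of $J$.
\item If $(\tilde y,\tilde\tau)$ is a local mild solution, then $[0,\tilde\tau]\subset J$ and $\tilde y=y$ on $[0,\tilde\tau]$.
\end{enumerate}
If $F$ and $\sigma$ are Lipschitz continuous on $X$, then $J=[0,1]$ almost surely, and $y$ is the unique global mild solution. It belongs to $\Y^{\beta'}$ for every $\beta'<H$.
\end{theorem}

\begin{proof}
We write $y_n$ for $y_{2^{-n}}$, set $\mathcal N_n(t)=\|y_n\|_{Y^\beta(0,t)}$, and let $R$ range over the integers larger than $\|\psi\|_X$. The proof consists of four steps.

{\em Step 1: convergence of the approximations.} Let $\tau=\tau_R(y_n)\wedge\tau_R(y_{n+1})$ and $d_n^R=\|y_{n+1}-y_n\|_{Y^\beta(0,\tau)}$. We apply Lemma \ref{lem:stab} to $y_{n+1}^\tau$, with $\e=2^{-n}$, $\e'=2^{-n-1}$ and $\zeta=\eta$. Together with Lemma \ref{lem:KG}(i), it gives $\E\,d^R_n\le C2^{-n(H-\nu-\eta)}$. So, almost surely, $\sum_nd_n^R<\infty$ for every $R$.

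On the event $\{\theta_R=1\}$ we have
\[
|\mathcal N_{n+1}(t)\wedge R-\mathcal N_n(t)\wedge R|\le d_n^R,\qquad t\in[0,1].
\]
This is clear if $t\le\tau$. If $t>\tau$, then by continuity one of the numbers $\mathcal N_n(\tau)$ and $\mathcal N_{n+1}(\tau)$ equals $R$. The other one is at least $R-d_n^R$, so both truncated values at $t$ lie in $[R-d_n^R,R]$.

Thus, almost surely, $\mathcal N_n\wedge R$ converges uniformly for every large $R$. Consequently, $\mathcal N_n$ converges pointwise to a continuous nondecreasing adapted process $\mathcal N:[0,1]\to[0,\infty]$ with $\mathcal N(0)=\|\psi\|_X$. The set $J=\{t:\mathcal N(t)<\infty\}$ is either $[0,1]$ or an interval $[0,T^*)$ with $T^*>0$. Given $t\in J$, choose $R>\mathcal N(t)$ such that $\theta_R=1$. Then $t\le\tau_R(y_n)$ for $n$ large, so $(y_n)$ is a Cauchy sequence in $Y^\beta(0,t)$. This defines $y$ on $J$, proves (ii), and shows that $\|y\|_{Y^\beta(0,t)}=\mathcal N(t)$.

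We set $\tau_R=\theta_R\wedge\inf\{t:\mathcal N(t)>R\}$. Then $\mathcal N(\tau_R)\le R$ and $J=\bigcup_R[0,\tau_R]$. Moreover, almost surely,
\begin{equation}\label{eventually}
\tau_R\le\tau_{R+1}(y_n)\quad\text{for all large }n.
\end{equation}

{\em Step 2: the limit is a solution.} Let $\tau^n=\tau_R\wedge\tau_{R+1}(y_n)$. By Step 1 and \eqref{eventually}, the processes $y_n^{\tau^n}$ converge to $y^{\tau_R}$ in $Y^\beta(0,1)$ almost surely. In particular, $y^{\tau_R}\in\Y^\beta$. For $\e\ge2^{-n}$ we have $y_n-\Gamma_\e(y_n)=\I_{2^{-n}}(y_n)-\I_\e(y_n)$ on $[0,\tau^n]$. So \eqref{intest}, at the level $R+1$, gives
\[
\|(y_n-\Gamma_\e(y_n))^{\tau^n}(t)\|_m\le C\e^{H-\nu-\eta},\qquad t\in[0,1].
\]
For fixed $\e>0$ the map $\Gamma_\e$ is pathwise continuous with respect to uniform convergence. By Fatou's lemma, the same bound holds with $y^{\tau_R}$ and $\tau_R$ in place of $y_n$ and $\tau^n$. Letting $\e\to0$ and using Theorem \ref{thm:int}, we conclude that $(y^{\tau_R},\tau_R)$ is a local mild solution.

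{\em Step 3: the interval of existence.} Let $\tau'_n=\theta_R\wedge\inf\{t:\|y_n(t)\|_X>R\}$. By Lemma \ref{lem:apriori} and Fatou's lemma, $Z_R=\liminf_n\mathcal N_n(\tau_n')$ is finite almost surely. On the event where $\theta_R=1$ and $\sup_J\|y\|_X<R$, every $t\in J$ satisfies $t\le\tau'_n$ for $n$ large. Hence, $\mathcal N\le Z_R$ on $J$, and the continuity of $\mathcal N$ forces $J=[0,1]$. This proves (i).

If $F$ and $\sigma$ are Lipschitz continuous, then \eqref{globalbound} and Fatou's lemma give
\begin{equation}\label{globalbound2}
\E\,\mathcal N(\theta_R)\le C.
\end{equation}
So $\mathcal N(1)<\infty$ almost surely, and $y\in\Y^\beta$. By Step 2 and Remark \ref{rmk:young}(i), $y$ is a global mild solution. Its regularity was noted after Definition \ref{def:sol}.

{\em Step 4: uniqueness.} Let $(\tilde y,\tilde\tau)$ be a local mild solution. Replacing $\tilde y$ by $\tilde y^{\tilde\tau}$, we may assume that $\tilde y\in\Y^\beta$. Set $\tau=\tilde\tau\wedge\tau_R\wedge\tau_R(\tilde y)$. Lemma \ref{lem:stab}, with $\e'=0$ and at the level $R+1$, shows that
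\[
\lim_{n\to\infty}\tn{(\tilde y-y_n)^{\tau\wedge\tau_{R+1}(y_n)}}_{\eta,m}=0.
\]
By (ii) and \eqref{eventually}, $\tilde y=y$ on $[0,\tau]$. Letting $R\to\infty$, we get $\tilde y=y$ on $[0,\tilde\tau]\cap J$. Since the paths of $\tilde y$ are bounded, (i) implies that $[0,\tilde\tau]\subset J$.
\end{proof}

The semigroup enters the estimates only through $M$. This has the following consequences.

\begin{proposition}\label{prop:rate}
Under the assumptions of Theorem $\ref{thm:main}$, let $F$ and $\sigma$ be Lipschitz continuous on $X$.
\begin{enumerate}[\rm(i)]
\item If $\gamma<H-1/p$, then $\e^{-\gamma}\|y-y_\e\|_{C([0,1];X)}$ vanishes in probability as $\e\to0$. The convergence is uniform with respect to $\psi$ and to the semigroup, as long as $\|\psi\|_X$ and $M$ stay bounded.
\item Let $\psi_k\to\psi$ in $X$, and let $S_k$ be strongly continuous semigroups such that $S_k(\cdot)a\to S(\cdot)a$ in $C([0,1];X)$ for every $a\in X$. Then the corresponding solutions $y^{(k)}$ converge to $y$ in $C([0,1];X)$, in probability.
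\end{enumerate}
\end{proposition}

\begin{proof}
(i) We may assume that $\nu<H-1/p-\gamma$. Let $\tau=\tau_R(y)\wedge\tau_R(y_\e)$. Lemma \ref{lem:stab}, with $\zeta=1/p>1/m$, and Lemma \ref{lem:KG}(i) give
\[
\E\sup_{t\le\tau}\|y(t)-y_\e(t)\|_X\le C_R\,\e^{H-\nu-1/p}.
\]
If $R\ge R_0$, then \eqref{globalbound} and \eqref{globalbound2} show that $\PP(\tau<1)\le\PP(\theta_{R_0}<1)+C_{R_0}/R$. It suffices to choose first $R_0$ large, then $R$ large, and finally $\e$ small.

(ii) By the uniform boundedness principle, the semigroups $S_k$ are uniformly bounded on $[0,1]$. In view of (i), it is enough to show that $y^{(k)}_\e\to y_\e$ uniformly, for fixed $\e>0$ and for each path of the noise. The function $f=F(y_\e)+\sigma(y_\e)\xi_\e$ has compact range. Therefore,
\[
S_k(t)\psi_k-S(t)\psi+\int_0^t[S_k(t-r)-S(t-r)]f(r)dr
\]
vanishes uniformly as $k\to\infty$, and Gronwall's lemma applies.
\end{proof}

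In particular, $y$ is the limit of the solutions to the ordinary Young equations obtained by replacing $A$ with its Yosida approximations.

\begin{example}\label{ex:sob}
Let $X=W^{k,2}(\R^d;\R^N)$, with an integer $k>d/2$, and let $U$ be $\R^{N'}$ or $W^{k,2}(\R^d;\R^{N'})$. Set
\begin{equation}\label{nem}
F(a)=f_0\circ a,\qquad\sigma(a)e=(f\circ a)e,
\end{equation}
where $f_0:\R^N\to\R^N$ and $f:\R^N\to\R^{N\times N'}$ are smooth and vanish at $0$. By the standard product and composition estimates in $W^{k,2}$, the maps $F$, $\sigma$ and $\sigma'$ are Lipschitz continuous on bounded sets. Theorem \ref{thm:main} gives a unique maximal solution for every $H>1/2$, every $\psi\in X$ and every generator $A$. One can take $A=i\Delta$ (identifying $\R^2$ with $\mathbb C$), the Airy operator, or $A=\sum_jA_j\partial_j$ with constant symmetric matrices $A_j$, as in the systems of Maxwell and Dirac. The same holds on the torus.
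\end{example}

\subsection{The case when $\sigma$ is a superposition operator in $L^2$}

In $L^2$ the operators \eqref{nem} can be globally Lipschitz continuous, but in general they do not satisfy Hypotheses \ref{hyp:sigma}. We replace these hypotheses with a property of the semigroup, which again is compatible with its being a group.

\begin{hypotheses}\label{hyp:nem}
\begin{enumerate}[\rm(i)]
\item $X=L^2(\mu;\R^N)$, where $\mu$ is a Radon measure on $\R^d$, and $U$ is continuously embedded in $L^\infty(\mu;\R^{N'})$.
\item $F$ and $\sigma$ are given by \eqref{nem}, where $f_0$ is Lipschitz continuous and $f$ has a bounded and $\alpha$-H\"older continuous derivative, for some $\alpha\in(0,1]$. If $\mu$ is infinite, then $f_0$ and $f$ vanish at $0$.
\item One of the following conditions is satisfied:
\begin{enumerate}[\rm(a)]
\item $p=2$, $(1+\alpha)H>1$, $f_0$ and $f$ are bounded, and $\|S(t)a\|_{L^\infty}\le C\|a\|_{L^\infty}$ for all $t\in[0,1]$ and $a\in X\cap L^\infty$;
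\item $X=L^2(\R^d;\mathbb C)$ with $d\le3$, $A=i\Delta$, $\alpha=1$, $p=\min\{2,4/d\}$ and $H>1/2+d/8$.
\end{enumerate}
\end{enumerate}
\end{hypotheses}

In both cases the condition on $H$ implies that $H>1/p$.

\begin{theorem}\label{thm:nem}
Let Hypotheses $\ref{hyp-main}$ and $\ref{hyp:nem}$ hold. For every $\psi\in X$, problem \eqref{pb} has a unique global mild solution $y$. Moreover, $\e^{-\gamma}\|y-y_\e\|_{C([0,1];X)}$ vanishes in probability as $\e\to0$, for every $\gamma<H-1/p$.
\end{theorem}

\begin{proof}
The maps $F$ and $\sigma$ are Lipschitz continuous on $X$. In Subsection \ref{subsect-3.1}, Hypotheses \ref{hyp:sigma} were used only to prove \eqref{key}. So it is enough to establish this estimate, and we keep the notation of Lemma \ref{lem:stab}. The analogue of \eqref{four} holds for $f$ on the whole of $\R^N$. Applying it pointwise and recalling \eqref{abab}, we get
\[
\|\Psi(v,r)-\Psi(u,r)\|\le C\|\hd z(u,v)\|_X+C\big\||Z(r)||V(r)|^\alpha\big\|_{L^2},
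\]
where $Z(r)=S(r-u)z(u)$ and $V(r)=S(r-v)\hd w(u,v)$. It remains to estimate the last term.

{\em Step 1: case {\rm(b)}.} We use the Strichartz estimate $\|S(\cdot)a\|_{L^{8/d}(\R;L^4)}\le C\|a\|_{L^2}$, which holds for $d\le3$ (see \cite[Theorem 2.3.3]{Caz}). Since $p\le4/d$, H\"older's inequality gives
\begin{align*}
\bigg(\frac1h\int_v^{v+h}\big\||Z(r)||V(r)|\big\|_{L^2}^pdr\bigg)^{1/p}&\le Ch^{-d/4}\|z(u)\|_X\|\hd w(u,v)\|_X\\
&\le Ch^{\beta-d/4}\|z(u)\|_X.
\end{align*}
This is \eqref{key} with $\rho=\beta-d/4$. As $2H>1+d/4$, we have $\rho>1-\eta$ if $\beta$ and $\eta$ are chosen close enough to $H$.

{\em Step 2: a pointwise bound in case {\rm(a)}.} For an $X$-valued random variable $V$, which we identify with a jointly measurable function, set
\[
\|V\|_*=\operatorname*{ess\,sup}_{x}\|V(x)\|_m.
\]
Let $\mathcal B$ be the set of the functions $\ell\in X$ with $\|\ell\|_{L^1}\le1$. Then
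\begin{equation}\label{dual}
\sup_{\ell\in\mathcal B}\Big\|\int|\ell||V|d\mu\Big\|_m\le\|V\|_*\le N\sup_{\ell\in\mathcal B}\|\langle\ell,V\rangle_X\|_m.
\end{equation}
The first inequality is Minkowski's. For the second one, we test each component of $V$ with normalized characteristic functions of balls, and use the Lebesgue--Besicovitch differentiation theorem and Fatou's lemma. By duality, $\|S(t)^*\ell\|_{L^1}\le C$ for $\ell\in\mathcal B$ and $t\in[0,1]$. Hence, $\|S(t)V\|_*\le C\|V\|_*$.

We claim that
\begin{equation}\label{pointwise}
\|\one_G\,\hd w(u,v)\|_*\le C\,\PP(G)^{1/m}(v-u)^\eta,\qquad u<v,\quad G\in\F_u.
\end{equation}
Fix $u$, $G$ and an interval $I\subset[u,1]$, and let
\[
Q=\sup_{s,t\in I,\ s<t}(t-s)^{-\eta}\|\one_G\,\hd w(s,t)\|_*.
\]
The process $w$ satisfies \eqref{eqw}, where now the integrand is bounded in $L^\infty(\mu;\R^N)$. So $Q$ is finite. Given $s<t$ in $I$ and $\ell\in\mathcal B$, define
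\[
\Phi(u',r)e=\one_G\big\langle S(t-r)^*\ell,\sigma(S(r-u')w(u'))e\big\rangle_X,\qquad s\le u'\le r\le t.
\]
Since $f$ is bounded and Lipschitz continuous, we have $\|\Phi(u',r)\|\le C\one_G$ and
\[
\|\Phi(v',r)-\Phi(u',r)\|\le C\one_G\int|S(t-r)^*\ell|\,|S(r-v')\hd w(u',v')|d\mu.
\]
By \eqref{dual}, the norm in $L^m(\Omega)$ of the right-hand side is at most $CQ(v'-u')^\eta$. We apply Proposition \ref{prop:sew}, identifying $\R$ with a line in $X$, and add the contribution of the bounded drift. This gives
\[
\|\langle\ell,\one_G\,\hd w(s,t)\rangle_X\|_m\le C(t-s)^\eta\big(\PP(G)^{1/m}+|I|^\eta Q\big).
\]
By \eqref{dual}, $Q\le C(\PP(G)^{1/m}+|I|^\eta Q)$. Thus, $Q\le C\,\PP(G)^{1/m}$ if $|I|$ is smaller than a fixed constant. Splitting $[u,v]$ into a bounded number of such intervals and using \eqref{chen}, we obtain \eqref{pointwise}.

{\em Step 3: conclusion in case {\rm(a)}.} Fix $r\ge v=u+h$. By \eqref{pointwise} and H\"older's inequality, for every $G\in\F_u$ we have $\|\one_G|V(r)(x)|^\alpha\|_m\le C\,\PP(G)^{1/m}h^{\alpha\eta}$ for $\mu$-almost every $x$. Minkowski's inequality in $L^{m/2}(\Omega)$ then gives
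\[
\E\Big[\one_G\big\||a||V(r)|^\alpha\big\|_{L^2}^m\Big]\le Ch^{\alpha\eta m}\,\PP(G)\|a\|_X^m,\qquad a\in X.
\]
Summing over disjoint events, we obtain
\[
\E\big\||Z||V(r)|^\alpha\big\|_{L^2}^m\le Ch^{\alpha\eta m}\|Z\|_m^m
\]
for every simple $\F_u$-measurable $X$-valued random variable $Z$. By Fatou's lemma this extends to $Z=Z(r)$. So \eqref{key} holds with $\rho=\alpha\eta>1-\eta$.
\end{proof}

\begin{example}
The bound on the semigroup in (a) holds for every sub-Markovian semigroup, however degenerate its generator. It also holds for transport along a Lipschitz continuous vector field, and for symmetric hyperbolic systems with constant coefficients in one space dimension. For instance, consider the wave equation
\[
\partial_t^2u=\partial_x^2u+g_0(u)+g(u,\partial_tu,\partial_xu)\dot B,\qquad x\in\R,
\]
where $g_0\in C^1_b(\R)$ and $g\in C^2_b(\R^3)$ vanish at $0$, and $B$ has values in a separable closed subspace of $L^\infty(\R)$. In the variables $u$ and $u_\pm=\partial_tu\pm\partial_xu$, the linear part reads $\partial_tu=(u_++u_-)/2$, $\partial_tu_\pm=\pm\partial_xu_\pm$, and satisfies (a). The closed subspace defined by $2\partial_xu=u_+-u_-$ is invariant for the approximations, hence for their limit. We obtain a unique global solution for every $H>1/2$ and every datum in the energy space $W^{1,2}(\R)\times L^2(\R)$.
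\end{example}

\section{Optimality of the assumptions}\label{sect-4}

In this section $U=\R$, and $W$ is a standard two-sided Brownian motion.

\subsection{The case when the path is fixed}

In \cite{ALT2,GLT} the equation is solved for every H\"older continuous path of sufficiently high order. Without smoothing this is impossible.

\begin{proposition}\label{prop:nopath}
There exist a unitary group with generator $A$ on $X=L^2(\R)$ and an operator $\sigma\in\LL(X)$ with the following property. Let $Z_n\in C^1([0,1])$ converge pointwise to a function of unbounded variation. Then, for all $\psi$ in a dense subset of $X$, the mild solutions to $dy_n=Ay_ndt+\sigma y_ndZ_n$, $y_n(0)=\psi$, satisfy $\sup_n\|y_n(1)\|_X=\infty$.
\end{proposition}

\begin{proof}
Choose a continuous function $g:\R\to[-1,1]$ such that the functions $g(2k+\cdot)$, $k\in\N$, are dense in the unit ball of $C([0,1])$. Let $S(t)a=a(\cdot-t)$ and $\sigma a=ga$. Integration along the characteristics gives
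\[
y_n(1)(x+1)=\psi(x)\exp\Big(\int_0^1g(x+r)Z_n'(r)dr\Big).
\]
The exponent is continuous in $x$, and its supremum is the total variation of $Z_n$. This tends to $\infty$ by lower semicontinuity. So the norms of the operators $\psi\mapsto y_n(1)$ diverge, and the Banach--Steinhaus theorem applies.
\end{proof}

Almost every path of $B$ has unbounded variation. For this equation, therefore, the approximations converge almost surely for each $\psi$, but almost surely they diverge for some $\psi$. The exceptional set in Theorem \ref{thm:main}(ii) cannot be chosen independently of the initial datum.

\subsection{The case when $H<1/p$, and the rate of convergence}

The obstruction is already present for additive noise, for which we refer to \cite{BNS}. Here we allow any $H\in(0,1)$ in \eqref{MVN}.

\begin{proposition}\label{prop:type}
Let $X=L^p(\R)$ with $p\in(1,2]$, $S(t)a=a(\cdot-t)$, $F=0$ and $\psi=0$. If $\gamma>H-1/p$, then there exists a constant coefficient $\sigma\equiv g\in X$ such that the family $\e^{-\gamma}(y_\e(1)-y_{\e/2}(1))$, $\e=2^{-n}$, is not bounded in probability in $X$.
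\end{proposition}

\begin{proof}
Let $T_\e g=\e^{-\gamma}(y_\e(1)-y_{\e/2}(1))$, which defines a bounded linear operator from $X$ to $L^p(\Omega;X)$. If $g=\one_{[0,\e]}$ and $x\in[\e,1]$, then
\[
(T_\e g)(x)=\e^{-\gamma}\int_{1-x}^{1-x+\e}(\xi_\e(r)-\xi_{\e/2}(r))dr.
\]
By stationarity and self-similarity, this variable has the law of $\e^{H-\gamma}G$, where $G=\int_0^1(\xi_1-\xi_{1/2})dr$. We can write $G=\int\varphi\,dB$, with a nonzero compactly supported Lipschitz continuous function $\varphi$. So the variance of $G$, which is a positive multiple of $\int|\hat\varphi(\lambda)|^2|\lambda|^{1-2H}d\lambda$, does not vanish. It follows that the norm of $T_\e$ is at least $c\,\e^{H-\gamma-1/p}$ for $\e\le1/2$, with $c>0$. By the Banach--Steinhaus theorem, there exists $g$ such that $(T_{2^{-n}}g)$ is unbounded in $L^p(\Omega;X)$. These vectors are centred Gaussian. By the equivalence of moments and the Paley--Zygmund inequality, they are not bounded in probability.
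\end{proof}

If $H<1/p$, we can take $\gamma=0$, so that the approximations do not converge. In particular, Theorem \ref{thm:main} fails in Hilbert spaces for every $H<1/2$. If $H>1/p$, the proposition shows that the order $H-1/p$ in Proposition \ref{prop:rate} cannot be exceeded.

\subsection{The case when $(1+\alpha)H<1$}

For deterministic paths, the corresponding threshold for uniqueness is sharp by the examples of Davie \cite{Dav}. For fractional noise it can be lowered in finite dimensions when $\sigma$ is nondegenerate, see \cite{MP}. We show that it cannot be lowered for evolution equations, even within the class of adapted solutions.

\begin{theorem}\label{thm:nonuniq}
Let $H\in(1/2,1)$ and $\alpha\in(0,1)$ satisfy $(1+\alpha)H<1$. There exist a separable Hilbert space $X$, a self-adjoint operator $A\le0$, a constant map $F$ and a bounded map $\sigma:X\to X$, with bounded and $\alpha$-H\"older continuous derivative, such that problem \eqref{pb}, with $\psi=0$, has two global mild solutions which are almost surely different.
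\end{theorem}

\begin{proof}
{\em Step 1: the equation.} Fix $\kappa\in(1+\alpha,1/H)$ and $\eta\in(1/2,H)$. For $k\ge1$ set $a_k=2^{-k}$, $\lambda_k=2^{\kappa k}$ and $I_k=[1/(k+1),1/k]$. Let $\chi\in C_c^\infty((0,1))$ have values in $[0,1]$ and equal $1$ on the middle third of $(0,1)$. Let $\chi_k$ be its affine rescaling to $I_k$. On $X=\R\times\R\times\ell^2$, whose elements we write as $(s,z,q)$, define
\[
A(s,z,q)=(0,0,(-\lambda_kq_k)_k),\qquad F=(1,0,0),\qquad\sigma=(0,\sigma_0,(1/k)_k),
\]
where
\[
\sigma_0(s,z,q)=\sum_{k\ge1}a_k^{1+\alpha}\chi_k(s)\sin(z/a_k)\tanh(q_k/a_k).
\]
The first and second derivatives of the $k$-th term are bounded by $Ca_k^\alpha$ and $Ca_k^{\alpha-1}$, respectively. So the series converges in $C^1_b(X)$, and the derivatives of its terms are $\alpha$-H\"older continuous uniformly in $k$. Since the terms have disjoint supports, $\sigma_0'$ is $\alpha$-H\"older continuous.

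Let $q_k(t)=k^{-1}\int_0^te^{-\lambda_k(t-r)}dB(r)$, and let $[B]_\eta$ be the H\"older seminorm of $B$ on $[0,1]$. Integrating by parts, we see that $kq_k$ is the difference between $B\one_{[0,\infty)}$ and its convolution with a probability density on $[0,\infty)$. Hence, the $\eta$-H\"older seminorm of $kq_k$ is at most $2[B]_\eta$. The same argument, started at time $s$, gives $|\int_s^te^{-\lambda_k(t-r)}dB(r)|\le2[B]_\eta(t-s)^\eta$.

Suppose that $z$ is an adapted process, with paths in $C^\eta([0,1])$, which solves the scalar Young equation
\begin{equation}\label{scalar}
z(t)=\int_0^t\sigma_0(r,z(r),q(r))dB(r).
\end{equation}
Then $y(t)=(t,z(t),q(t))$ defines an element of $\Y^\eta$. By Remark \ref{rmk:young}(ii), applied to each coordinate, $y$ is a global mild solution. The process $z=0$ solves \eqref{scalar}, and we construct a second solution.

{\em Step 2: the noise produces a large drift.} On $I_k$, equation \eqref{scalar} reads $dz=a_k\sin(z/a_k)d\Theta_k$, where
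\[
\Theta_k(t)=a_k^\alpha\int_0^t\chi_k(r)\tanh(q_k(r)/a_k)dB(r).
\]
We claim that $\Theta_k(1/k)\to+\infty$ almost surely. Below, $c$ denotes positive constants. For $t\in I_k$ we have $\lambda_kt\ge1$, so that
\[
\E|q_k(t)|^2=ck^{-2}\lambda_k^{-2H}\int_0^{\lambda_kt}\!\!\int_0^{\lambda_kt}e^{-r-r'}|r-r'|^{2H-2}dr\,dr'\ge ck^{-2}\lambda_k^{-2H}.
\]
As $q_k(t)$ is Gaussian, $\PP(|q_k(t)|\le a_k)\le Ck2^{-k(1-\kappa H)}$, which is summable in $k$. We apply Fubini's theorem, Markov's inequality and the Borel--Cantelli lemma. They show that almost surely, for $k$ large, $|q_k|>a_k$ on at least half of the middle third of $I_k$. Since $dB=k(dq_k+\lambda_kq_kdt)$, for such $k$ an integration by parts gives
\begin{align*}
\Theta_k(1/k)&=ka_k^\alpha\int_{I_k}\big[\lambda_k\chi_kq_k\tanh(q_k/a_k)-a_k\chi_k'\log\cosh(q_k/a_k)\big]dr\\
&\ge ck^{-1}a_k^{1+\alpha}\lambda_k-Ca_k^\alpha[B]_\eta.
\end{align*}
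Here we have used that $x\tanh x\ge0$, $0\le\log\cosh x\le|x|$ and $k|q_k|\le2[B]_\eta$. The claim follows because $\kappa>1+\alpha$.

{\em Step 3: the second solution.} Let $\varphi(t,x)$ be the flow of the equation $x'=\sin x$. It is increasing in $x$ and fixes $0$ and $\pi$. By the chain rule for Young integrals, the formula
\begin{equation}\label{flow}
z(t)=a_k\varphi\big(\Theta_k(t),a_k^{-1}z(1/(k+1))\big),\qquad t\in I_k,
\end{equation}
gives a solution on $I_k$. Use it to define the adapted process $z_n$ on $[1/n,1]$, starting from $z_n(1/n)=\pi a_n$. Then $0\le z_n\le\pi a_k$ on $I_k$ for $k<n$. In particular, $z_{n+1}(1/n)\le z_n(1/n)$, so that $z_{n+1}\le z_n$. The limit $z$ is adapted, satisfies \eqref{flow} for every $k$, and extends continuously to $[0,1]$ with $z(0)=0$.

By Young's estimate, the $\eta$-H\"older seminorm of $\Theta_k$ is at most $Ca_k^\alpha[B]_\eta(k^2+a_k^{-1}[B]_\eta)$. By \eqref{flow}, that of $z$ on $I_k$ is then at most $Ca_k^\alpha(1+[B]_\eta)^2$, which is summable in $k$. Hence, $z\in C^\eta([0,1])$. Adding the equations on the intervals $I_k$, we see that $z$ solves \eqref{scalar}.

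Finally, by Step 2 there is almost surely an index $k_0$ such that $\varphi(\Theta_k(1/k),\pi/4)\ge\pi/2$ for $k\ge k_0$. For $k_0\le k<n$, the inequality $z_n(1/(k+1))\ge\pi a_{k+1}/2=\pi a_k/4$ thus implies that $z_n(1/k)\ge\pi a_k/2$. By backward induction on $k$, and then letting $n\to\infty$, we get $z(1/k)\ge\pi a_k/2>0$ for every $k\ge k_0$.
\end{proof}

\end{document}
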